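# Ehrenfest time dependence of the conductance of chaotic cavities at all orders in the inverse channel number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ehrenfest time dependence of the average transmission of a chaotic cavity is known for the first two quantum corrections in the inverse channel number $1/N$. Starting from a randomly quantized baker map, we derive diagrammatic rules that include encounter fringes and periodic orbit encounters at every order. For systems with time reversal symmetry we then sum the entire $1/N$ series in closed form through second order in the ratio of Ehrenfest time to dwell time. The result contains both known corrections with their full Ehrenfest time dependence, and it conserves current. For ac-transport without time reversal symmetry, the rules show that a factor is missing from the first quantum correction given in [D. Waltner and J. Kuipers, Phys. Rev. E **82**, 066205 (2010)].

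## I. Introduction

Transport through a chaotic cavity is universal and described by random matrix theory (RMT) [1]. For two leads carrying $N_1$ and $N_2$ channels, with $N=N_1+N_2$, we write the average transmission as

$$
T=\langle \mathrm{tr}\,S_{21}S_{21}^\dagger\rangle=N_1N_2A,\qquad A=\sum_{r\ge0}\frac{A_r}{N^{r+1}} . \tag{1}
$$

RMT gives $A=1/N$ without time reversal symmetry and $A=1/(N+1)$ with it.

Semiclassically, $T$ is a sum over pairs of trajectories $\gamma,\gamma'$ that share long links and are connected differently in encounters. The first correction was found by Richter and Sieber [2] and the full series by Heusler, Müller, Braun and Haake [3]. Each link contributes $1/N$ and each encounter $-N$, so a diagram with $L$ links and $V$ encounters has order $r=L-V-1$. These rules reproduce RMT for all transport moments [4] and can be generated by a matrix integral [5].

The rules assume that the Ehrenfest time $\tau_E$, which is the duration of an encounter, is negligible against the dwell time $\tau_D$. For finite $x=\tau_E/\tau_D$, weak localization and coherent backscattering are suppressed [6–9]. Encounters also acquire fringes, where only some of their stretches stay correlated, and they can wind around periodic orbits [9,10]. By treating these configurations one at a time, Waltner and Kuipers [11] reached the next order. With time reversal symmetry the known coefficients are

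$$
A_0=1,\qquad A_1=-e^{-x},\qquad A_2=1 . \tag{2}
$$

They noted that no pattern can be read off from (2) and that general rules for the fringes were lacking. The counting statistics has since been obtained at leading order in $1/N$ [12], but to our knowledge no further coefficient in (1) is known; see [13] for a recent review.

Here we derive such rules and use them to sum all orders in $1/N$. To first order in $x$ the outcome is

$$
\frac{T}{N_1N_2}=\frac1{N+1}+x\left[\frac1{N(N+1)^2}+\frac{N+2}{N^2(N+3)}\right]+\dots, \tag{3}
$$

and Eq. (16) below includes the second order.

We work with a family of quantized baker maps whose $1/N$ expansion can be derived exactly, and we keep the part of each coefficient that is independent of the map. This is our precise version of the ergodic approximation of semiclassics. Carrying the results over to a smooth cavity rests on the usual assumption of universality, which we test against the known encounter integrals.

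Section II derives the rules. Section III treats the transmission and reflection and checks current conservation, and Sec. IV considers the frequency dependence. The necessary matrix averages are collected in the Appendix.

## II. Diagrammatic rules

### A. The model

Consider a baker map whose strips are labelled by letters $a$ and have areas $\pi_a$, with $\sum_a\pi_a=1$. A trajectory is a sequence of letters, and a word $w$ specifies a phase space cell of area $\mu(w)=\prod_{a\in w}\pi_a$.

We quantize the map on a de Bruijn graph, a setting used for correlated orbits in [14,15]. Fix an odd integer $m$. The vertices are the words $v$ of length $m$. Each word $w$ of length $m+1$ is a bond leading from its first $m$ letters $w^-$ to its last $m$ letters $w^+$. It carries $T_H\mu(w)$ channels, taken to be an integer, and is traversed in one time step. The total channel number $T_H$ is the Heisenberg time.

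At a vertex $v$, the $T_H\mu(v)$ incoming channels are scattered by an independent Haar distributed unitary matrix $\sigma_v$. Waves are thus mixed only within cells that the classical motion needs $m$ steps to resolve, so $\tau_E=m$. The matrices $\sigma_v$ play the role of the weak diffraction in [6].

For the leads we choose two disjoint sets of letters with total areas $\epsilon_1$ and $\epsilon_2$. Every vertex whose central letter lies in set $i$ is removed, and its channels are attached to lead $i$. Then $N_i=\epsilon_iT_H$, and we put

$$
\epsilon=\epsilon_1+\epsilon_2=\frac1{\tau_D},\qquad u=1-\epsilon,\qquad p=u^m .
$$

In the semiclassical limit $m$ is large at fixed $x=m\epsilon$, and $p\to e^{-x}$.

For time reversal symmetry the letters come in pairs $a\ne\bar a$ with $\pi_{\bar a}=\pi_a$, and each lead contains whole pairs. The word $\bar w$ is $w$ read backwards with every letter barred. We impose $\sigma_{\bar v}=\sigma_v^T$. Since $m$ is odd, $\bar v\neq v$.

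### B. Summing over trajectories

We use Theorem 1.1 of [4]. For $\sigma$ Haar distributed in $U(d)$, the average of any product of elements of $\sigma$ and $\sigma^*$ equals, to all orders in $1/d$, the sum over semiclassical diagrams with a factor $1/d$ per link and $-d$ per encounter. The channel indices paired at the ends of a diagram are set equal.

We apply this at every vertex, or at every pair $v,\bar v$. The stretches of the resulting encounters share a word of $m$ letters, and we call these encounters *short*.

Next we sum over the channels of each bond $w$. The index constraints tie the passages of $\gamma$ and $\gamma'$ through $w$ (or $\bar w$) into alternating rings, and each ring gives $+T_H\mu(w)$. A ring with one passage of each trajectory simply continues a link. A ring with $l\ge2$ passages of each is an $l$-encounter with $m+1$ common letters, which we call *long*.

Every term is therefore a standard diagram of [3] with three additional data: a length $\tau_e\in\{m,m+1\}$ for each encounter, a number $s\ge0$ of bonds on each link, and a choice of letters. Cutting at the bonds reverses the construction, so each such diagram occurs once.

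For a link between encounters we define the duration $g=s-m\ge-m$. If $g\geq0$, the two encounter words are separated by a gap of $g$ letters. If $g<0$, they overlap in $|g|$ letters. The $s$ bond factors $T_H\mu(w)$ and the $s+1$ vertex factors $1/[T_H\mu(v)]$ along the link combine to

$$
\frac{\mu(\text{gap})}{T_H}\qquad\text{or}\qquad\frac1{T_H\,\mu(\text{overlap})} . \tag{4}
$$

It remains to treat the two outer links. Let $\gamma$ have letters $a_j$, with lead letters $a_0$ and $a_t$ and none in between. Suppose that a word centred at time $i$ contains $a_0$ and is visited again at time $j$, where $0<i,j<t$.

- If the visits are parallel, we may take $i<j$. Then $a_{j-i}=a_0$, which is impossible.
- If they are antiparallel, then $a_{i+j}=\bar a_0$, so $i+j\ge t$. For $i+j>t$ the word at $j$ contains $a_t$, and $a_{i+j-t}=\bar a_t$ is again impossible.

Only the case $i+j=t$ with $a_t=\bar a_0$ is left. This is coherent backscattering, which affects the reflection alone. The same argument applies to $a_t$. In transmission, the outer links therefore have gaps $g\ge0$ between the lead letter and the nearest encounter word, and they contribute $\epsilon_i\,\mu(\text{gap})$.

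To sum over the letters we form a graph $\Gamma$. It has a node for each letter of each encounter word and each gap, and an edge for each pair of letters identified by an overlap. By (4), a node carries a factor $\pi_a$ and an edge $1/\pi_a$. A connected component with $b$ independent cycles thus gives

$$
\kappa_b=\sum_{a\notin\text{leads}}\pi_a^{1-b},
$$

or zero if it forces $a=\bar a$. A tree gives $\kappa_0=u$ for every map. If $\Gamma$ is a forest, the weight is $u^X$, where

$$
X=\sum_{\text{links}}g+\sum_e\tau_e
$$

is the number of nodes minus the number of edges.

The numbers $\kappa_1,\kappa_2,\dots$ can be varied independently at fixed $\epsilon$ by changing the map. At each order in $1/N$ the transmission is a polynomial in them, and we call its constant term the *ergodic part*. The other terms come from words that meet the encounter conditions redundantly, such as self-retracing trajectories. They are system specific and need not be small at a fixed order in $1/N$. As in any calculation with ergodic encounter probabilities, we omit them from now on.

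We arrive at the rule

$$
A=\sum_{\text{diagrams}}T_H^{V-L}\;\prod_e\Delta_e\sum_{\{g\}}\Theta\,u^X . \tag{5}
$$

Here $\Delta_eF=F|_{\tau_e=m+1}-F|_{\tau_e=m}$. Inner links have $g\ge-m$ and outer links $g\ge0$. The factor $\Theta$ is 1 if $\Gamma$ is a forest and 0 otherwise. Equivalently, $\Theta=1$ when the equations that the encounters impose on the letters of $\gamma$ are independent. At frequency $\omega$ there is an extra factor $e^{i\omega t}$ with $t=1+\sum g+\sum_el_e\tau_e$.

No new diagrams are needed at finite Ehrenfest time. Fringes and periodic orbit encounters are the terms in which links have negative duration.

### C. Comparison with the encounter integrals

In the semiclassical limit $\Delta_e$ becomes $\partial/\partial\tau_e$, the form known for a single 2-encounter [16]. With $f_l=il\omega-1/\tau_D$, an isolated $l$-encounter gives $f_le^{f_l\tau_E}$.

A 3-encounter can also be resolved in three ways into two 2-encounters joined by one link. Letting that link overlap, we obtain in total

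$$
f_3e^{f_3\tau_E}+3f_2^2e^{2f_2\tau_E}\int_{-\tau_E}^0dg\,e^{f_1g}
=f_3e^{f_3\tau_E}+\frac{3f_2^2\left(e^{2f_2\tau_E}-e^{f_3\tau_E}\right)}{2f_2-f_3}. \tag{6}
$$

This is the result for a 3-encounter with fringes that Brouwer and Rahav [10] obtained by integrating over the stable and unstable coordinates of a smooth flow.

## III. Transmission and reflection

### A. No time reversal symmetry

Without time reversal symmetry there is no coherent backscattering, so the reflection into lead 1 is $R=N_1^2A$. The scattering matrix of the model is unitary, and $T+R=N_1$ gives $A=1/N$. This holds for every map and hence for the ergodic part. At $\omega=0$, the diagrams with only parallel encounters therefore cancel at each order $r\geq1$.

### B. With time reversal symmetry

We first recover (2), using two properties of $\Theta$.

(a) A *loop*, meaning a link that returns to the same end of the same encounter, must have $g\ge0$. An overlap would identify a word with its own reverse and create a cycle in $\Gamma$.

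(b) Suppose that only one link can overlap at some end of an encounter. Adding a letter at that end while lowering the link's $g$ by one changes neither $X$ nor $\Theta$, since at most a leaf is attached to $\Gamma$. At $\omega=0$ the long and short terms then cancel, except for the short term with $g=-m$.

An encounter whose length does not affect $\Theta$ gives $\Delta u^\tau=-\epsilon p$. A link gives $1/\epsilon$ if it is restricted to $g\geq0$, and $1/(\epsilon p)$ if it may overlap freely. The Richter–Sieber diagram has one encounter and three restricted links, so $A_1=-p$.

At $r=2$, seven diagrams require time reversal symmetry [3].

- Two successive 2-encounters, each with a loop, give $p$.
- The 3-encounter with two loops gives $-p$.
- Four diagrams contain a periodic orbit: two with interleaved parallel and antiparallel 2-encounters, and two 3-encounters with one loop. By (b), only terms in which the periodic orbit has length zero survive, and for these $\Theta=0$.
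- Two nested 2-encounters are joined by two links, which create a cycle only when their overlaps are equal. They give $1-\epsilon^2\sum_{s<m}u^{2s}$.

The sum is

$$
A_2=1-\frac{\epsilon\,(1-p^2)}{2-\epsilon}, \tag{7}
$$

which tends to 1 in the semiclassical limit, in agreement with [11].

### C. Summation of all orders

We generate the diagrams with a version of the matrix integral of [5] that has one matrix per vertex. It has the form of the sigma model for quantum graphs [17]. Setting $\kappa_{b\ge1}=0$ respects sums and products, so we may work with the complete expansion and take the ergodic part at the end.

Let $\mathsf E$ denote the average over words without lead letters, with the normalized weights $\mu(v)/p$ and $\mu(w)/(up)$, and put

$$
M=pN .
$$

To each such vertex we assign a complex $n\times n$ matrix $Z_v$, with $Z_{\bar v}=Z_v^*$. The weight is $e^{\mathcal S}$ with

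$$
\mathcal S[Z_v]=\frac M{2\epsilon}\Big[\mathsf E\ln\det(1-Z_vZ_v^\dagger)-u\,\mathsf E\ln\det(1-Z_{w^-}Z_{w^+}^\dagger)\Big], \tag{8}
$$

and all integrals are understood as their Wick expansions in $1/M$.

The first term gives the propagator $1/[T_H\mu(v)]$ and the short encounters, with weight $-T_H\mu(v)$. The second gives the rings, with weight $+T_H\mu(w)$. The factor $1/2$ compensates for counting each word together with its reverse. Row indices follow $\gamma$ and column indices follow $\gamma'$, and the limit $n\to0$ removes diagrams with additional closed trajectories.

An outer link starts from the first $m$ letters after the lead letter, so it is represented by the real matrix $\hat Z=\mathsf EZ_v$. Trajectories with fewer than $m$ letters between the leads have no encounters and must be added separately. Hence

$$
A=\frac{1-p}N+p^2G,\qquad G=\lim_{n\to0}n^{-2}\langle\mathrm{tr}\,\hat Z\hat Z^T\rangle . \tag{9}
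$$

Following the strategy of Kravtsov and Mirlin for disordered conductors [18], we treat the uniform mode exactly and the other modes perturbatively. With $Z$ real and $Y=ZZ^T$, we substitute

$$
Z_v=Z+(1-Y)^{1/2}\,\phi_v(1+Z^T\phi_v)^{-1}\,(1-Z^TZ)^{1/2},\qquad \mathsf E\phi_v=0 . \tag{10}
$$

This Möbius transformation satisfies

$$
\det(1-Z_vZ_{v'}^\dagger)=\frac{\det(1-Y)\,\det(1-\phi_v\phi_{v'}^\dagger)}{\det(1+Z^T\phi_v)\,\det(1+Z^T\phi_{v'}^*)} .
$$

Since $w^-$ and $w^+$ are both distributed like $v$, the action becomes

$$
\mathcal S[Z_v]=\mathcal S[\phi_v]+\frac M2\ln\det(1-Y)-M\,\mathsf E\ln\det(1+Z^T\phi_v). \tag{11}
$$

We also need the Jacobian. At fixed $Z$, the Jacobian of the Möbius map consists of determinants raised to powers proportional to $n$, and such factors drop out as $n\to0$. A change $dZ$ is equivalent to shifting each $\phi_v$ by $B-\phi_vB^T\phi_v$, where $B=(1-Y)^{-1/2}dZ\,(1-Z^TZ)^{-1/2}$, together with a rotation that preserves the constraint in (10). Up to further powers proportional to $n$, the Jacobian is thus the determinant of the map $B\mapsto B-\mathsf E\,\phi_vB^T\phi_v$. It is even in $\phi$ and independent of $Z$.

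The propagator of $\phi$ is a link with its uniform part subtracted:

$$
\langle(\phi_v)_{ij}(\phi_{v'})_{kl}\rangle=\delta_{ik}\delta_{jl}\,c(v,v'),\qquad
c(v,v')=\frac\epsilon M\sum_{s=0}^{m-1}u^s\,[\rho_s(v,v')-1]. \tag{12}
$$

Here $\rho_s(v,v')$ is the probability of going from $\bar v$ to $v'$ in $s$ steps, given that no lead letter occurs, divided by the weight of $v'$. The sum terminates because $\rho_s=1$ for $s\ge m$.

At fixed $M$, each $\phi$ line costs a factor $\epsilon$. The vertices of $\mathcal S[\phi]$ carry $1/\epsilon$ but have at least four legs, and all terms linear in $\phi$ vanish by the constraint. Integrating out $\phi$ therefore produces a series in $\epsilon$ with finitely many terms at each order. Each term is a polynomial in the traces $y_k=\mathrm{tr}\,Y^k$, and its average over $Z$ is rational in $M$ (see the Appendix). It follows that *at each order in $1/\tau_D$, the whole $1/N$ series sums to a rational function of $N$.*

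Through order $\epsilon^2$ there are three kinds of contraction.

1. Lines may return to the word from which they start. For $s<m$, the factor $\rho_s(v,v)$ describes an overlapping loop, which has no ergodic part by (a). Only the subtractions in (12) remain, so $\mathsf E\,c(v,v)^k$ becomes $C^k$ with
$$
C=-\frac\epsilon M\sum_{s<m}u^s=-\frac{1-p}M . \tag{13}
$$

2. Two lines may join two different quadratic terms, including the one from the Jacobian. This gives $\mathsf E\,c(v,v')^2$, averaged over both words. As in the nested diagram above, the ergodic part of $\mathsf E\rho_s\rho_{s'}$ is $1-\delta_{ss'}$, while $\mathsf E\rho_s=1$. The result is $-(\epsilon/M)^2\sum_{s<m}u^{2s}$. This is of order $m\epsilon^2=x^2/m$ and vanishes in the semiclassical limit, like the second term of (7).

3. A quadratic term may be joined to a quartic vertex of $\mathcal S[\phi]$ whose other two legs are contracted with each other. If these legs lie at opposite ends of the encounter, they close an index line and give a factor $n$. If they lie at the same end, $\Theta$ is the same for the long and short encounter, whichever of the three lines are replaced by their subtractions. The two versions then cancel up to a factor $u-1$, so the term is of order $\epsilon^3$.

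Only the first kind contributes through order $x^2$. Within each average $\mathsf E$ we may therefore treat $\phi$ as a real Gaussian matrix with formal variance $C$. The Wick contractions in the Appendix show that the weight $\det(1-Y)^{M/2}$ is multiplied by

$$
W=\exp\Big[\frac{MC}2\,y_1+\frac{MC^2}4\,(2y_2+y_1^2)\Big],
$$

and that the source becomes

$$
\hat Z=Z-(1-Y)\big[C+C^2(2Y+y_1)\big]Z .
$$

Write $[f]=\lim_{n\to0}n^{-2}\langle f\rangle$ for the average with weight $\det(1-Y)^{M/2}$. Expanding $G=[W\,\mathrm{tr}\hat Z\hat Z^T]=G_0+CG_1+C^2G_2$ gives

$$
\begin{aligned}
G_0&=[y_1],\qquad G_1=-2[y_1-y_2]+\tfrac M2[y_1^2],\\
G_2&=[y_1-6y_2+5y_3]-(M+2)[y_1^2-y_1y_2]+\tfrac M2[y_1y_2]+\tfrac{M(M+2)}8[y_1^3].
\end{aligned}\tag{14}
$$

With the moments (A3) these are

$$
G_0=\frac1{M+1},\qquad G_1=-\frac{M+2}{M(M+3)},\qquad G_2=-\frac{3M^2+5M-6}{M(M-1)(M+3)(M+5)} . \tag{15}
$$

Inserting (13) and (15) into (9), we obtain our main result,

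$$
\boxed{\;\frac{T}{N_1N_2}=\frac{1-p}N+p^2\left[\frac1{M+1}+\frac{(1-p)(M+2)}{M^2(M+3)}-\frac{(1-p)^2\,(3M^2+5M-6)}{M^3(M-1)(M+3)(M+5)}\right]+\dots\;}\tag{16}
$$

with $p=e^{-x}$ and $M=pN$. At every order in $1/N$, the omitted terms are of third order in $1/\tau_D$ at fixed $\tau_E$, apart from the terms of order $x^2/m$ identified above.

Expanding (16) in $1/N$ gives $A_0=1$, $A_1=-p$ and $A_2=1$ identically in $p$. The formula thus contains the known results (2) for arbitrary $x$. For every $r\ge3$ it gives, through order $x^2$,

$$
A_r=p^{1-r}\Big\{(-1)^r-(-3)^{r-2}(1-p)+\Big[\tfrac34(-3)^{r-3}-\tfrac{11}3(-5)^{r-3}-\tfrac1{12}\Big](1-p)^2\Big\}. \tag{17}
$$

In particular,

$$
A_3=-1+x-\tfrac12x^2+\dots,\qquad A_4=1-6x-2x^2+\dots .
$$

One might guess from (2) that the coefficients alternate between $1$ and $-e^{-x}$. To this accuracy $A_3$ follows that pattern, but $A_4$ does not.

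The terms $(1-p)/N+p^2/(M+1)$ in (16) are the prediction of effective RMT [19], in which a fraction $1-p$ of the channels is classical. That prediction misses the suppression of weak localization. The remaining terms correct it at every order in $1/N$.

### D. Current conservation

As a check we calculate the reflection separately. Besides $N_1^2A$, it contains the diagrams with $a_t=\bar a_0$ and an antiparallel 2-encounter whose word includes $a_0$. There is at most one such encounter, because two would be joined by links of equal overlap.

A short encounter centred at time $j$ has the same letters inside the cavity as a long one centred at $j-\frac12$. The letters outside sum to one, so these two terms cancel. The only term left is the long encounter formed by $a_0$ and the next $m$ letters $v$. Its weight is $T_H\epsilon_1\mu(v)$, and two links leave its inner end. Therefore

$$
R=N_1^2A+N_1pH,\qquad H=\lim_{n\to0}n^{-2}\langle\mathsf E\,\mathrm{tr}\,Z_vZ_v^T\rangle . \tag{18}
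$$

By (9), the relation $T+R=N_1$ is equivalent to $MG+H=1$.

The difference $H-G$ is the variance of $Z_v$. The last formula in (A1) gives

$$
H-G=C\big(1+[y_1^2]\big)+C^2\Big\{\tfrac{M+2}2[y_1^3]-4[y_1^2-y_1y_2]+3[y_1-2y_2+y_3]\Big\},
$$

and with (A3) this becomes

$$
H-G=(M+1)\left[C\,\frac{M+2}{M(M+3)}+C^2\frac{3M^2+5M-6}{M(M-1)(M+3)(M+5)}\right]. \tag{19}
$$

Comparison with (15) shows that $(M+1)G+(H-G)=1$. Current is thus conserved at all orders in $1/N$, to the accuracy of (16). Since (14) and (19) involve different combinations of moments, this tests both $G_1$ and $G_2$.

## IV. Frequency dependence

For ac-transport the two scattering matrices in (1) are taken at energies differing by $\hbar\omega$, and each term of (5) is multiplied by $z^t$ with $z=e^{i\omega}$. We evaluate the first quantum correction without time reversal symmetry, $T_2(\omega)$, for arbitrary $x$. It comes from two diagrams, one with two interleaved 2-encounters and one with a 3-encounter.

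We number the letters from the start of the first encounter word. In the first diagram, a word of length $m+\eta_1$ starts at positions $0$ and $\alpha$, and a word of length $m+\eta_2$ starts at $j$ and $j+\beta$, with $\eta_i\in\{0,1\}$. The 3-encounter imposes the same equations with $j=\alpha$ and $\eta_1=\eta_2=\eta$.

Let $X$ now exclude the outer links, and put $k=X+m$. The part of $\gamma$ between the outer links has $X+2m+\eta_1+\eta_2$ letters, and $j=k+\eta_1-\beta$. The conditions $g\ge-m$ become $\alpha,\beta\le k$, together with

$$
\alpha+\beta\ge k+\eta_1+\eta_2\quad\text{(two 2-encounters)},\qquad \alpha+\beta=k+\eta\quad\text{(3-encounter)}. \tag{20}
$$

A vanishing $\alpha$ or $\beta$ gives $\Theta=0$. Otherwise, note that each letter before position $j$, or from position $\alpha+m+\eta_1$ onwards, enters at most one equation. Those equations cannot affect independence. The remaining ones state that a word of length $\alpha+\beta-X$ has both periods $\alpha$ and $\beta$.

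The theorem of Fine and Wilf [20] says that such a word has period $d=\gcd(\alpha,\beta)$ once its length is at least $\alpha+\beta-d$. At exactly this length there are $\alpha+\beta-2d$ equations and $d$ free letters, so the equations are independent. They remain independent for shorter words. Each further letter adds two equations and makes them dependent. Hence $\Theta=1$ precisely when $\gcd(\alpha,\beta)\le X$, whatever the $\eta_i$.

We can now sum over the $\eta_i$ and both diagrams at fixed $\alpha,\beta,X$:

- For $\alpha+\beta=k$ the two diagrams cancel.
- For $\alpha+\beta=k+1$ they give $1-2z$ and $z^2$, respectively.
- For $\alpha+\beta\geq k+2$ the first diagram alone gives $(1-z)^2$.

Including the outer links, we find

$$
T_2(\omega)=\frac{N_1N_2}{T_H^3}\,\frac{z^{2m+1}(1-z)^2}{(1-uz)^2}\sum_{X\ge1}(uz)^X\,\nu(X), \tag{21}
$$

where $\nu(X)$ counts the pairs with $\alpha,\beta\le k<\alpha+\beta$ and $\gcd(\alpha,\beta)\le X$.

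Without the last condition there are $k(k+1)/2$ pairs. That condition removes at most $\sum_{d>X}(k/d)^2\le k^2/X$ of them, which is negligible in the semiclassical limit at fixed $x$ and $\omega\tau_D$. Replacing the sum by an integral gives

$$
T_2(\omega)=-\frac{N_1N_2}{N^3}\,\frac{(\omega\tau_D)^2\,e^{2i\omega\tau_E}}{(1-i\omega\tau_D)^5}\left(1+\zeta+\frac{\zeta^2}2\right),\qquad\zeta=\frac{\tau_E}{\tau_D}-i\omega\tau_E . \tag{22}
$$

The correction to the reflection is $N_1/N_2$ times this.

The corresponding result of [11] lacks the last factor. The linear term of that factor can be recovered from the integral $J$ in the appendix of [11]. There the coefficient $b$ of the fringe times was set to zero for this diagram. However, the fringes on the stretches running to the leads add to the duration of the trajectory, so $b=i\omega$, and with this value $J$ acquires the factor $1+\zeta$. The quadratic term follows from the complete count (21).

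Both versions are proportional to $\omega^2$ and leave the average Wigner time delay unchanged, so the time delay check in [11] could not distinguish them.

## V. Conclusions

At finite Ehrenfest time the usual semiclassical diagrams suffice at every order, provided that inner links may have negative durations down to $-\tau_E$ and that overlaps creating closed chains of identifications are excluded. We derived this rule as the map-independent part of the exact expansion for randomly quantized baker maps. It reproduces the known 2- and 3-encounter integrals of smooth flows and the dc results of [11].

With time reversal symmetry, each order in $1/\tau_D$ sums to a rational function of the channel number. Equation (16) gives this sum through second order in $\tau_E/\tau_D$, and a separate calculation of the reflection confirms current conservation. Without the symmetry the dc corrections vanish, and the first ac correction is (22).

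We have not obtained the full dependence of $A_r$ on $\tau_E/\tau_D$ in closed form for $r\ge3$, nor a bound on the remainder in (16) that is uniform in $\tau_E$. Equation (5) determines these coefficients, but their evaluation requires the forest condition for three or more mutually overlapping encounters.

## Appendix

We first give the Gaussian averages. By orthogonal invariance we may take $Z$ diagonal, with $Y$ having eigenvalues $\xi_i$. Let $\langle\phi_{ij}\phi_{kl}\rangle=C\delta_{ik}\delta_{jl}$ and $\psi=\phi(1+Z^T\phi)^{-1}$. Through order $C^2$, Wick's theorem gives

$$
\begin{aligned}
\langle\mathrm{tr}(Z^T\phi)^2\rangle&=Cy_1,\qquad
\langle\mathrm{tr}(Z^T\phi)^4\rangle=C^2(2y_2+y_1^2),\\
\langle\psi\rangle&=-CZ-C^2(2Y+y_1)Z,\\
\langle\psi_{ij}^2\rangle-\langle\psi_{ij}\rangle^2&=C+C^2\,(y_1+2\xi_i+2\xi_j+3\delta_{ij}\xi_i).
\end{aligned}\tag{A1}
$$

The first line inserted into (11) gives $W$, and the second inserted into (10) gives $\hat Z$. Multiplying the third by $(1-\xi_i)(1-\xi_j)$ and summing over $i,j$ gives the quantity whose average with weight $W$ is $H-G$.

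We next need the moments of $Y$. The weight $\det(1-Y)^{M/2}$ is the distribution of an $n\times n$ block of a Haar orthogonal matrix of size $M+2n+1$, so all moments are rational in $M$ [21]. The average of any nonempty product of traces is $O(n^2)$.

The low moments follow from integration by parts along the vector fields $Y^{k-1}(1-Y)Z$. Such a field changes the logarithm of the weight by $-My_k$, and it changes $y_l$ by $2l(y_{l+k-1}-y_{l+k})$. The divergence of $Y^jZ$ is $jy_j+\sum_{i=0}^jy_iy_{j-i}$, with $y_0=n$. For $n\to0$ we take $k=1$ with the test functions $1,y_1,y_1^2,y_2$, and $k=2$ with $1,y_1$. This yields

$$
\begin{aligned}
(M+1)[y_1]&=1, & (M+1)[y_1^2]&=2[y_1-y_2],\\
(M+1)[y_1^3]&=4[y_1^2-y_1y_2], & (M+1)[y_1y_2]&=4[y_2-y_3],\\
(M+2)[y_2]+[y_1^2]&=[y_1], & (M+2)[y_1y_2]+[y_1^3]&=[y_1^2]+2[y_2-y_3].
\end{aligned}\tag{A2}
$$

With $Q=M(M-1)(M+3)(M+5)$, the solution is

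$$
\begin{aligned}
[y_1]&=\frac1{M+1}, & [y_1^2]&=\frac2{M(M+3)}, & [y_1-y_2]&=\frac{M+1}{M(M+3)},\\
[y_1^3]&=\frac{8(M+1)}Q, & [y_1y_2]&=\frac{4(M-3)}Q, & [y_2-y_3]&=\frac{(M+1)(M-3)}Q .
\end{aligned}\tag{A3}
$$
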